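# A finite Thoma theorem with optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite version of Thoma's theorem on the characters of the infinite symmetric group $\mathbb S_\infty$. On the subgroup $\mathbb S_k$, every irreducible character of $\mathbb S_n$ lies within norm distance $Ck^{3/2}/n$ of an explicit extremal character of $\mathbb S_\infty$. Up to constants, $\min(1,k^{3/2}/n)$ is the optimal error for all $3\le k\le n$, even if arbitrary characters of $\mathbb S_\infty$ are admitted. The Thoma parameters are Frobenius coordinates relative to a diagonal which depends on $k$. Without such a dependence the best rate is $k^2/n$.

**Contents**

Introduction
1. Some basics of the Young graph and its transition measures
2. Transition measures under restriction – an estimate along characteristics
3. Gradients of harmonic functions and the choice of the diagonal
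4. An interpolation between irreducible characters and Thoma characters
5. Completion of the proof of the upper bound and the connection with Thoma's theorem
6. Square diagrams and optimality of the rate
7. Parameters which do not depend on $k$

References

## Introduction

Let $\mathbb S_\infty$ be the union of the symmetric groups $\mathbb S_1\subset\mathbb S_2\subset\cdots$. A *character* of one of these groups is a positive definite class function with value $1$ at the identity. The extremal characters of $\mathbb S_n$ are the normalized irreducible characters $\chi^\lambda$, indexed by the set $\mathbb Y_n$ of Young diagrams with $n$ boxes. Those of $\mathbb S_\infty$ were found by Thoma [Tho64]. Let $\Omega$ be the compact set of pairs $\omega=(a;b)$ of nonincreasing nonnegative sequences with $\sum a_i+\sum b_j\le1$, and let $m_r(\sigma)$ count the $r$-cycles of $\sigma$.

**Theorem 0.1 (Thoma).** *Every extremal character of $\mathbb S_\infty$ equals, for some $\omega\in\Omega$,*
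$$\chi_\omega(\sigma)=\prod_{r\ge2}c_r(\omega)^{m_r(\sigma)},\qquad c_r(\omega)=\sum_i a_i^r+(-1)^{r-1}\sum_j b_j^r .$$

Conversely, each $\chi_\omega$ is an extremal character. Later proofs are due to Vershik and Kerov [VK81], Okounkov [Oko99], and Bufetov and Gorin [BG15], among others. Gohm and Köstler [GK10] gave an operator algebraic proof which exhibits the theorem as a noncommutative de Finetti theorem for the star generators $\gamma_i=(0,i)$.

The classical de Finetti theorem has a sharp finite form, due to Diaconis and Freedman [DF80]. Among $n$ exchangeable variables, any $k$ are within total variation $O(k^2/n)$ of a mixture of i.i.d. variables. We determine the corresponding form of Thoma's theorem, and the exponent turns out to be different. Distances are measured in the dual norm of the group C\*-algebra,
$$\|\chi-\psi\|_k=\sup\{|\chi(Y)-\psi(Y)|:\ Y\in\mathbb C\mathbb S_k,\ \|Y\|\le1\}.$$

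For $\lambda\in\mathbb Y_n$ and $z\in\mathbb Z$ consider the set $\{\lambda_i-i+z+\frac12: i\ge1\}$. Let $\tilde a_1>\tilde a_2>\cdots$ be its positive elements, and let $-\tilde b_1<-\tilde b_2<\cdots$ be the negative half-integers which it omits. These two finite sequences have total sum $n+z^2/2$, and we put
$$\omega(\lambda,z)=(\tilde a;\tilde b)\big/(n+z^2/2)\in\Omega .$$
For $z=0$ these are the modified Frobenius coordinates used by Vershik and Kerov. In general the diagram is cut along the diagonal of content $-z$.

**Theorem 0.2 (Finite Thoma theorem).** *There are absolute constants $C,c>0$ with the following properties.*

*(i) For all $1\le k\le n$ and $\lambda\in\mathbb Y_n$ there is an integer $z$ such that*
$$\|\chi^\lambda-\chi_{\omega(\lambda,z)}\|_k\le C\,\frac{k^{3/2}}{n}.$$

*(ii) For all $3\le k\le n$ there is $\lambda\in\mathbb Y_n$ such that every character $\psi$ of $\mathbb S_\infty$ satisfies*
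$$\|\chi^\lambda-\psi\|_k\ge c\,\min\Big(1,\frac{k^{3/2}}{n}\Big).$$

By convexity, (i) places every character of $\mathbb S_n$ within $Ck^{3/2}/n$ of a character of $\mathbb S_\infty$. So the worst-case distance on $\mathbb S_k$ tends to zero precisely when $k=o(n^{2/3})$. Theorem 0.1 follows from (i) as $n\to\infty$. The integer $z$ is explicit (Proposition 3.3), and its dependence on $k$ cannot be avoided.

**Theorem 0.3.** *One always has $\|\chi^\lambda-\chi_{\omega(\lambda,0)}\|_k\le k(k-1)/n$. Conversely, let $\lambda\mapsto\omega_\lambda$ be any map from Young diagrams to $\Omega$ such that $\|\chi^\lambda-\chi_{\omega_\lambda}\|_k\le B_k/|\lambda|$ for all $k\le|\lambda|$. Then $B_k\ge k^2/25$ for all large $k$.*

Let us compare with earlier results. For fixed $k$, an error $O(1/n)$ is contained in the Vershik–Kerov character formula [VK81]. Féray and Śniady [FS11] gave uniform estimates for individual permutations. The bound $k(k-1)/n$ follows readily from the expansions of Olshanski, Regev and Vershik [ORV03], and we regard it as known in substance. It is the best bound valid for all diagrams that we are aware of, and it is useful only for $k=o(n^{1/2})$. For balanced diagrams, Dousse and Féray [DoF17] compare $\chi^\lambda$ pointwise with the Plancherel measure when $k=o(n^{1/3})$.

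For diagrams with at most $d$ rows, quantum de Finetti theorems give an approximation by mixtures. The error is $O(kd^2/n)$ by [CKMR07], and $O(kd/n)$ by the recent optimal theorem of Jeronimo, Wu and Xu [JWX26]. Both papers use rectangular diagrams for lower bounds, as we do. Our bound is free of $d$, uses a single extremal character, and is smaller than $kd/n$ once $d$ is large compared with $\sqrt k$.

The idea is to view the passage from $\chi^\lambda$ to a Thoma character as the addition of about $k^2/n$ boxes to a random diagram of size comparable to $k$. For a well-chosen diagonal, each added box has an effect of order only $k^{-1/2}$ after restriction to $\mathbb S_k$.

In Section 1 we recall Kerov's transition measures. In Section 2 we show that restriction removes their large atoms, except near one point. The link between restriction and free compression is due to Biane [Bia98], and we borrow the method of characteristics from random matrix theory (see [HL16]).

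In Section 3 we deduce the estimate $k^{-1/2}$ and choose $z$. Section 4 constructs an interpolating family of characters from the multiparameter Schur functions of [ORV03], and Section 5 completes the proof of Theorem 0.2(i). Sections 6 and 7 contain the two lower bounds.

## 1. Some basics of the Young graph and its transition measures

Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line. We write $x^{\downarrow l}=x(x-1)\cdots(x-l+1)$, and $\langle M,h\rangle$ for the integral of a function $h$ against a measure $M$.

### Characters and measures on diagrams

Let $f^\lambda$ and $f^{\lambda/\mu}$ count standard tableaux. On $\mathbb S_k$ a character decomposes as $\chi=\sum_{\mu\in\mathbb Y_k}M_k^\chi(\mu)\chi^\mu$ with a probability measure $M^\chi_k$, and
$$\|\chi-\psi\|_k=\sum_{\mu\in\mathbb Y_k}|M_k^\chi(\mu)-M_k^\psi(\mu)| .$$
This is nondecreasing in $k$. For $\chi^\lambda$ and $\chi_\omega$ the measures are
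$$M_k^\lambda(\mu)=f^\mu f^{\lambda/\mu}/f^\lambda,\qquad M_k^\omega(\mu)=f^\mu s_\mu(\omega).$$
Here the Schur function is specialized so that the first power sum is $1$ and the $r$-th is $c_r(\omega)$.

The box in row $i$ and column $j$ has content $\operatorname{ct}=j-i$. Addable boxes are labelled by their contents $x$ and removable boxes by their contents $y$, and the resulting diagrams are written $\mu+x$ and $\mu-y$. Put
$$p_\mu(x)=\frac{f^{\mu+x}}{(|\mu|+1)f^\mu},\qquad r_\mu(y)=\frac{|\mu|f^{\mu-y}}{f^\mu}.$$
The *restriction chain* moves from $\mu$ to $\mu-y$ with probability $r_\mu(y)/|\mu|$. Its state $\mu^{(j)}$ at size $j$ has law $M_j^\mu$. A sequence of probability measures on the sets $\mathbb Y_j$ is *coherent* if this chain maps each to the preceding one. Coherent sequences correspond to characters of $\mathbb S_\infty$.

### Transition measures

We use Kerov's formulas [Ker00]:
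$$G_\mu(u):=\sum_x\frac{p_\mu(x)}{u-x}=\frac1u\prod_{\square\in\mu}\Big(1-\frac1{(u-\operatorname{ct}\square)^2}\Big)^{-1},\qquad F_\mu(u):=\frac1{G_\mu(u)}=u-\sum_y\frac{r_\mu(y)}{u-y}.\tag{1.1}$$
Expansion at infinity shows that $p_\mu$ is a probability measure with mean $0$ and variance $|\mu|$, and that $\sum_y r_\mu(y)=|\mu|$. Put $\tau_{xy}=(x-y)^{-2}$. Expansion at the zeros and poles gives
$$\begin{gathered}p_{\mu-y}(x)=(1-\tau_{xy})p_\mu(x),\qquad r_{\mu+x}(y)=(1-\tau_{xy})r_\mu(y),\qquad p_{\mu-y}(y)=\frac1{r_\mu(y)},\\ r_{\mu+x}(x)=\frac1{p_\mu(x)}=1+\sum_y\tau_{xy}r_\mu(y),\qquad \sum_x\frac{p_\mu(x)}{x-y}=0,\qquad \sum_x\tau_{xy}p_\mu(x)=\frac1{r_\mu(y)}.\end{gathered}\tag{1.2}$$
The addable contents of $\mu-y$ are $y$ and those $x$ with $\tau_{xy}<1$. The removable contents of $\mu+x$ are described in the same way.

### Harmonic functions

Let $\mathcal Dh(\mu)=\sum_y r_\mu(y)(h(\mu-y)-h(\mu))$. A real function $h$ on diagrams of size at least $k$ is *harmonic above level $k$* if $\mathcal Dh(\mu)=0$ for $|\mu|>k$. Equivalently, $h(\mu)=\langle M_k^\mu,h\rangle$. Given such a function and $z\in\mathbb R$, put
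$$g(\mu,x)=h(\mu+x)-h(\mu),\qquad T_z(\mu)=\sum_x(x+z)^2p_\mu(x)g(\mu,x).$$

**Lemma 1.1.** *For $|\mu|=j>k$,*
$$(j+1)g(\mu,x)=\sum_y r_\mu(y)\big[(1-\tau_{xy})g(\mu-y,x)+\tau_{xy}g(\mu-y,y)\big].\tag{1.3}$$
*Moreover, $(|\mu|+1)T_z(\mu)$ is harmonic above level $k$.*

Here $g(\mu-y,x)$ is read as $0$ if $\tau_{xy}=1$.

*Proof.* By (1.2), harmonicity at $\mu+x$ and at $\mu$ reads
$$\begin{aligned}(j+1)h(\mu+x)&=\Big(1+\sum_y\tau_{xy}r_\mu(y)\Big)h(\mu)+\sum_y(1-\tau_{xy})r_\mu(y)h(\mu+x-y),\\ (j+1)h(\mu)&=h(\mu)+\sum_yr_\mu(y)h(\mu-y).\end{aligned}$$
Subtraction gives (1.3). Now multiply (1.3) by $(x+z)^2p_\mu(x)$ and sum over $x$. By (1.2) we have $\sum_x(x+z)^2\tau_{xy}p_\mu(x)=(y+z)^2/r_\mu(y)+1$, and hence
$$(j+1)T_z(\mu)=\sum_yr_\mu(y)\big[T_z(\mu-y)+g(\mu-y,y)\big].$$
The terms $g(\mu-y,y)$ contribute $-\mathcal Dh(\mu)=0$. The remaining identity is the asserted harmonicity. ∎

**Remark 1.2.** The kernel
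$$U_z(\mu,\mu+x)=\frac{(x+z)^2p_\mu(x)}{|\mu|+z^2}$$
is the growth rule of the $z$-measures [KOV04], and $U_zh-h=T_z/(|\mu|+z^2)$. The second assertion of Lemma 1.1 is a form of Kerov's $\mathfrak{sl}_2$ relation [Oko01].

## 2. Transition measures under restriction – an estimate along characteristics

The goal of this section is an averaged form of the bound $p_\mu(x)\le C/|x+z|$ for diagrams produced by restriction. Put
$$I_z(\mu)=\sum_xp_\mu(x)\,(x+z)^4\,|G_\mu(x+2\mathrm i)|^2 .$$
Looking at the imaginary part of $G_\mu$, we find
$$p_\mu(x)\le2|G_\mu(x+2\mathrm i)|\le1.\tag{2.1}$$
Call $z$ *central* for $\mu$ if $p_\mu$ gives mass at least $1/4$ to each of the half-lines $x+z\le0$ and $x+z\ge0$. The central numbers form a compact interval, and they satisfy $z^2\le4|\mu|$. Let $d_z(\mu)$ be the distance from $z$ to this interval.

**Theorem 2.1.** *If $100k\le|\mu|\le200k$ and $z\in\mathbb R$, then*
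$$\sum_{j=k}^{3k}\mathbb E\,I_z(\mu^{(j)})\le Ck\,\big(k+d_z(\mu)^4\big).$$

The proof requires two lemmas. Write $u=s+\mathrm i\eta$. For a diagram $\nu$ put $F=F_\nu$ and $S(u)=\sum_yr_\nu(y)|u-y|^{-2}$. By (1.1),
$$|F'|\le1+S=\frac{\operatorname{Im}F}{\eta},\qquad\int_{\mathbb R}S\,ds=\frac{\pi|\nu|}{\eta}.\tag{2.2}$$
With $K=12000$ and $\beta=\operatorname{Im}F/|F|$, define
$$\mathcal B(\nu)=\iint_{\eta\ge2,\ |u+z|\ge K|F(u)|}\beta^4\,\eta^2\operatorname{Im}F\;ds\,d\eta .$$

**Lemma 2.2.** $I_z(\nu)\le C(|\nu|+z^2+\mathcal B(\nu))$.

*Proof.* For real $s$ put $\ell=|s+z|$ and $Q(s)=\ell\,|G_\nu(s+2\mathrm i)|$, and suppose that $Q(s)\ge eK$. Along the vertical ray above $s+2\mathrm i$ we have $|F|\to\infty$. So there is an interval $[\eta_1,\eta_2]\subset[2,\infty)$ on which $|F|$ passes from $\ell/(eK)$ to $\ell/K$ while staying between these values.

By (2.2), $|F'/F|\le\beta/\eta\le1/\eta$. Therefore $\eta_1\ge2Q(s)/(eK)$, and Hölder's inequality gives
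$$1\le\int_{\eta_1}^{\eta_2}\beta\,\frac{d\eta}\eta\le\Big(\int_{\eta_1}^{\eta_2}\beta^5\eta^2\,d\eta\Big)^{1/5}\Big(\tfrac43\eta_1^{-3/4}\Big)^{4/5}.$$
On this interval $|u+z|\ge K|F|$ and $\operatorname{Im}F\ge\beta\ell/(eK)$. Hence the inner integral over $\eta$ in $\mathcal B(\nu)$ is at least $c\,\ell\,Q(s)^3$.

Now let $x$ be addable with $Q(x)\ge2eK$. Then $|x+z|\ge2$. For $|s-x|\le\frac12$ we get $|s+z|\ge\frac34|x+z|$, and $Q(s)\ge Q(x)/2$ because $|F'/F|\le\frac12$ on the line $\eta=2$. So the strip $|s-x|<\frac12$ contributes at least $c|x+z|Q(x)^3$ to $\mathcal B(\nu)$. By (2.1) this dominates the term of $x$ in $I_z(\nu)$, up to a constant. The strips are disjoint. The remaining $x$ contribute at most $C\sum_xp_\nu(x)(x+z)^2=C(|\nu|+z^2)$. ∎

Let $\mu(t)$ be the continuous-time chain with generator $\mathcal D$ started at $\mu$. Its jump chain is the restriction chain. Its size $|\mu(t)|$ is a death process independent of the jump chain, with law $\operatorname{Bin}(|\mu|,e^{-t})$. Put $t_0=\log10$ and $t_1=\log1000$.

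**Lemma 2.3.** *If $z$ is central for $\mu$, then $\mathbb E\int_{t_0}^{t_1}\mathcal B(\mu(t))\,dt\le C|\mu|$.*

*Proof.* Fix a smooth $\rho\colon[0,\infty)\to[0,1]$ which is $0$ on $[0,10]$ and $1$ on $[11,\infty)$. For $t\ge0$ and $w\ne0$ put
$$\psi(t,u,w)=\rho\Big(\Big|e^{-t}\frac{u+z}w+1-e^{-t}\Big|\Big)\cdot\frac{e^{-t}\operatorname{Im}u+(\frac15-e^{-t})\operatorname{Im}w}{|w|}.$$
This is a function of $e^tw$ and $u+(e^t-1)w$. So it is constant along the flow $\dot t=1$, $\dot u=\dot w=-w$. In the region $|w|\ge\eta/2>0$, the function $\psi$ and its first two derivatives with respect to $\log w$ are bounded by an absolute constant. Define
$$\Theta(t,u,\nu)=\psi_+(t,u,F_\nu(u))^4,\qquad\Lambda(t,\nu)=\iint_{\eta\ge2}\Theta\,\eta^3\,ds\,d\eta .$$
If $\Theta\ne0$ then $|u+z|>9|F_\nu(u)|$. Since $|F_\nu(u)-u|\le|\nu|/2$ for $\eta\ge2$, the integrand has bounded support.

*Initial value.* Let $w=F_\mu(u)$ and $|u+z|\ge10|w|$. By centrality, a part of $p_\mu$ of mass $\frac14$ is carried by points $x$ with $|u-x|\ge|u+z|$. Applying the Cauchy–Schwarz inequality to the rest gives
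$$1=|wG_\mu(u)|\le\frac1{40}+\Big(\frac34\,\frac{\operatorname{Im}w}{\eta}\Big)^{1/2}.$$
Hence $\eta\le\frac45\operatorname{Im}w$. Thus $\psi(0,u,F_\mu(u))\le0$ for all $u$, and $\Lambda(0,\mu)=0$.

*Evolution.* Let $\eta\ge2$ and $F=F_\nu$. By (1.1), removing $y$ changes $\log F$ by
$$-\log\big(1-(u-y)^{-2}\big)=(u-y)^{-2}+O(|u-y|^{-4}),$$
which has modulus at most $\frac13$. Note that $|F|\ge\eta$, that $\sum_yr_\nu(y)(u-y)^{-2}=F'-1$, and that $\sum_yr_\nu(y)|u-y|^{-4}\le S/\eta^2$. Taylor's formula for $\Psi=\psi_+^4$ therefore gives
$$\mathcal D\Theta\le d_{\log w}\Psi\,[F'-1]+C\eta^{-2}S\,(\psi_+^2+\eta^{-4}).$$
Here $d_{\log w}\Psi[\,\cdot\,]$ is the real differential in the variable $\log w$. Invariance along the flow says that $\partial_t\Psi=d_u\Psi[F]+d_{\log w}\Psi[1]$. Regarding $F$ as a vector field in the $u$-plane, we have $F\cdot\nabla\Theta=d_u\Psi[F]+d_{\log w}\Psi[F']$. Consequently
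$$(\partial_t+\mathcal D)\Theta\le F\cdot\nabla\Theta+C\eta^{-2}S\,(\psi_+^2+\eta^{-4}).\tag{2.3}$$

Multiply (2.3) by $\eta^3$ and integrate the first term by parts. The boundary term at $\eta=2$ is nonpositive, and by (2.2)
$$\operatorname{div}(\eta^3F)=3\eta^2\operatorname{Im}F+2\eta^3\operatorname{Re}F'\ge\eta^2\operatorname{Im}F .$$
For the second term use
$$C\eta S(\psi_+^2+\eta^{-4})\le\tfrac12\eta^3S\,\Theta+C'\eta^{-1}S\le\tfrac12\Theta\,\eta^2\operatorname{Im}F+C'\eta^{-1}S.$$
With (2.2) we arrive at
$$(\partial_t+\mathcal D)\Lambda\le-\frac12\iint_{\eta\ge2}\Theta\,\eta^2\operatorname{Im}F\,ds\,d\eta+C|\nu| .$$

We have $\Lambda\ge0$, $\Lambda(0,\mu)=0$ and $\int_0^\infty\mathbb E|\mu(t)|\,dt=|\mu|$. So Dynkin's formula bounds the expected time integral of the last double integral by $C|\mu|$. Finally, if $t_0\le t\le t_1$ and $|u+z|\ge K|F|$, then the factor $\rho$ equals $1$ and $\psi\ge\beta/10$. ∎

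*Proof of Theorem 2.1.* By (2.1), $I_z\le8I_{z'}+2(z-z')^4$. So we may assume that $z$ is central. The two lemmas then give $\mathbb E\int_{t_0}^{t_1}I_z(\mu(t))\,dt\le Ck$.

Let $k\le j\le3k$, and let $V$ be the $j$-th smallest of $|\mu|$ independent uniform variables on $[0,1]$. The substitution $v=e^{-t}$ shows that
$$\int_{t_0}^{t_1}\mathbb P(|\mu(t)|=j)\,dt=\frac1j\,\mathbb P(10^{-3}\le V\le10^{-1}).$$
Markov's inequality gives $\mathbb P(V>10^{-1})\le10j/|\mu|\le0.3$ and $\mathbb P(V<10^{-3})\le|\mu|/(1000j)\le0.2$. So the integral is at least $1/(6k)$. Independence of the size and the jump chain completes the proof. ∎

## 3. Gradients of harmonic functions and the choice of the diagonal

We now estimate the effect of one step of $U_z$ on a bounded harmonic function. Afterwards we select one value of $z$ which is nearly central for most of the diagrams that occur.

**Theorem 3.1.** *Let $h$ be harmonic above level $k$ with $|h|\le1$, and let $100k\le|\mu|\le200k$. Then*
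$$|T_z(\mu)|\le C\big(k+d_z(\mu)^4\big)^{1/2}.$$

We start with an energy estimate. For a diagram $\nu$ put
$$\mathcal G=\sum_xg(\nu,x)^2,\qquad\mathcal E=\sum_x\frac{g(\nu,x)^2}{p_\nu(x)},\qquad\mathcal V=\sum_yr_\nu(y)g(\nu-y,y)^2 .$$
Denote their expectations at $\nu=\mu^{(j)}$ by $\mathcal G_j$, $\mathcal E_j$ and $\mathcal V_j$.

**Lemma 3.2.** *Under the assumptions of Theorem 3.1, $\sum_{j=2k}^{3k}\mathcal E_j\le Ck$.*

*Proof.* Let $|\nu|>k$ and fix an addable $x$. Abbreviate $g=g(\nu,x)$, $g_y=g(\nu-y,x)$ and $g_y'=g(\nu-y,y)$, and put $H=\sum_y\tau_{xy}r_\nu(y)=1/p_\nu(x)-1$. We have $g_y^2\ge2(1-\tau_{xy})gg_y-(1-\tau_{xy})g^2$. Together with (1.3) this gives
$$\sum_yr_\nu(y)(g_y^2-g^2)\ge(2+H)g^2-2g\sum_y\tau_{xy}r_\nu(y)g'_y\ge\frac{g^2}{2p_\nu(x)}-2\sum_y\tau_{xy}r_\nu(y)g_y'^2 .$$
The sum of the left side over $x$ is $\mathcal D\mathcal G-\mathcal V$, and $\sum_x\tau_{xy}<4$. Hence $\mathcal D\mathcal G\ge\frac12\mathcal E-8\mathcal V$, and so
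$$\mathcal G_{j-1}-\mathcal G_j\ge\frac{\mathcal E_j}{6k}-\frac{8\mathcal V_j}{j}\qquad(k<j\le3k).\tag{3.1}$$

The number $\mathcal V_j/j$ is the mean square of an increment of the martingale $h(\mu^{(j)})$, so $\sum_{j>k}\mathcal V_j/j\le1$. Since $|g|\le2$, we also have $\mathcal G_k\le8k$, and $\mathcal G_j\le2\mathcal E_j^{1/2}$ by the Cauchy–Schwarz inequality. Multiply (3.1) by $(j-k)^2$ and sum by parts. For $X=\sum_{k<j\le3k}(j-k)^2\mathcal E_j$ we obtain
$$\frac X{6k}\le32k^2+\sum_{j=k}^{3k-1}(2(j-k)+1)\mathcal G_j\le40k^2+6\sqrt{2kX}.$$
Thus $X\le Ck^3$. ∎

*Proof of Theorem 3.1.* Let $2k\le j\le3k$. By Lemma 1.1, the Cauchy–Schwarz inequality and (2.1),
$$|T_z(\mu)|\le|\mathbb E\,T_z(\mu^{(j)})|\le2\big(\mathbb E\,I_z(\mu^{(j)})\big)^{1/2}\mathcal E_j^{1/2}.$$
Average over $j$, and apply Theorem 2.1 and Lemma 3.2. ∎

**Proposition 3.3.** *Let $\lambda\in\mathbb Y_n$ and $J=200k\le n$. Let $-z$ be an integer median of the measure $\bar p=\sum_\mu M_J^\lambda(\mu)p_\mu$. Then $z^2\le2J$. Suppose further that $\hat\kappa$ has law $M_J^\lambda$, and that $\nu$ arises from $\hat\kappa$ by at most $2N$ additions or removals of boxes, where $N$ may be random. Then*
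$$\mathbb E\,d_z(\nu)^4\le C(k+\mathbb EN^2).$$

*Proof.* The first claim holds because $\bar p$ has second moment $J$. Fix a smooth $\Phi\colon\mathbb R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $s>0$ put $\phi(\mu)=\sum_xp_\mu(x)\Phi((x+z)/s)$. By (1.1),
$$G_{\mu+x}(u)-G_\mu(u)=\sum_{x'}\frac{p_\mu(x')}{(u-x')(u-x-1)(u-x+1)}.$$
So $\phi(\mu+x)-\phi(\mu)$ is an average of second divided differences of $\Phi((\cdot+z)/s)$. Its modulus is at most $\ell=C/s^2$.

Extend $\phi|_{\mathbb Y_J}$ harmonically above level $J$. The gradient $g$ of the extension is bounded by $2\ell$ at level $J$. By (1.3) it is bounded by $2\ell(J+1)/(j+1)$ at each level $j\ge J$. Azuma's inequality along the restriction chain from $\lambda$ now gives
$$\mathbb P\big(\phi(\hat\kappa)\le\mathbb E\phi(\hat\kappa)-\tfrac18\big)\le e^{-cs^4/k},$$
and $\mathbb E\phi(\hat\kappa)\ge\frac12$ by the choice of $z$.

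If $p_\nu\{x+z\le s\}<\frac14$, then $\phi(\nu)<\frac14$. In that case either $\phi(\hat\kappa)\le\frac38$ or $2N\ell\ge\frac18$. The reflected argument treats the event $p_\nu\{x+z\ge-s\}<\frac14$. Outside these two events $d_z(\nu)\le s$. Hence
$$\mathbb P(d_z(\nu)>s)\le2e^{-cs^4/k}+\mathbb P(N\ge cs^2),$$
and integration against $4s^3\,ds$ finishes the proof. ∎

**Remark 3.4.** Let $\mathbb S_n$ act on $\{1,\dots,n\}$, and extend $\chi^\lambda$ by zero to the permutations of $\{0,\dots,n\}$. By [Bia98], $\bar p$ is the distribution of the sum of star generators $\gamma_1+\cdots+\gamma_J$ in this state.

## 4. An interpolation between irreducible characters and Thoma characters

Fix $\lambda\in\mathbb Y_n$ and $z\in\mathbb Z$, and put $q=z^2/2$. We construct characters of $\mathbb S_\infty$ which join $\chi_{\omega(\lambda,z)}$ to a character obtained from $\chi^\lambda$ by steps of $U_z$. The functions involved are variants, with shifted diagonal, of the multiparameter Schur functions in [ORV03]. We derive the properties that we need.

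For a rim hook $\xi$ with $l$ boxes put
$$\operatorname{wt}(\xi)=\Big(\frac1l\sum_{\square\in\xi}(\operatorname{ct}\square+z)\Big)\prod_{\square\in\xi}(\operatorname{ct}\square+z).$$

**Theorem 4.1.** *There are functions $\varphi_\theta$ on Young diagrams, polynomial in $\theta\in[0,1]$, with the following properties.*

*(i) With $Z_j=\prod_{i=0}^{j-1}(n+q+\theta(i+q))$, the formula $P_j^\theta(\nu)=f^\nu\varphi_\theta(\nu)/Z_j$ defines coherent probability measures on the sets $\mathbb Y_j$.*

*(ii) $P_j^0=M_j^{\omega(\lambda,z)}$.*

*(iii) For $j\le n$ there are random diagrams $\kappa\subset\nu$ such that $\nu$ has law $P^\theta_j$ and, given $N=|\nu/\kappa|$, the diagram $\kappa$ has law $M_{j-N}^\lambda$. The variable $N$ is stochastically dominated by a sum of independent Bernoulli variables with means $\min(1,(1+\theta)(i+q)/n)$, $0\le i<j$. If $\theta=1$ then, given $\kappa$, the diagram $\nu$ is obtained by $N$ steps of $U_z$.*

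*(iv) Summing over the rim hooks $\xi$ removable from $\nu$, with $l=|\xi|$,*
$$\partial_\theta\varphi_\theta(\nu)=\sum_\xi\pm\frac{\theta^{l-1}}{l(l+1)}\operatorname{wt}(\xi)\,\varphi_\theta(\nu-\xi).$$
*The sign is positive when $l=1$.*

Define rational functions $\Pi_i^\theta(u)$, $i\in\mathbb Z$, by $\Pi^\theta_0=1$ and $\Pi^\theta_{i+1}=(u+\theta(i+\frac12))\Pi_i^\theta$. Write $\Pi_i$ for the case $\theta=-1$. As Laurent series in $1/u$,
$$\Pi_i^\theta=\sum_{i'\le i}w_\theta(i,i')\Pi_{i'},\qquad w_\theta(i,i')=[u^{-1}]\,\Pi^\theta_i/\Pi_{i'+1}.$$
We have $w_\theta(i,i)=1$ and $w_\theta(i,i-1)=(1+\theta)i^2/2$, and
$$w_\theta(i+1,i')-\theta(i+\tfrac12)w_\theta(i,i')=w_\theta(i,i'-1)+(i'+\tfrac12)w_\theta(i,i').\tag{4.1}$$
For diagrams $\nu$ and $\kappa$ with at most $d$ rows put
$$W_\theta(\nu,\kappa)=\det\big[w_\theta(\nu_\alpha-\alpha+z,\ \kappa_\beta-\beta+z)\big]_{\alpha,\beta=1}^d .$$
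By triangularity this is independent of $d$, and it vanishes unless $\kappa\subset\nu$.

**Lemma 4.2.** *For $\theta\ge0$ we have $W_\theta\ge0$ and*
$$\sum_xW_\theta(\nu+x,\kappa)=\sum_yW_\theta(\nu,\kappa-y)+\big(|\kappa|+q+\theta(|\nu|+q)\big)W_\theta(\nu,\kappa).\tag{4.2}$$
*Moreover, for $\kappa\subset\nu$,*
$$W_1(\nu,\kappa)=\frac{f^{\nu/\kappa}}{|\nu/\kappa|!}\prod_{\square\in\nu/\kappa}(\operatorname{ct}\square+z)^2.\tag{4.3}$$

*Proof.* Suppose that $v_s\le0\le v'_s$ for $s\ge0$. We claim that the matrix which expresses the polynomials $\prod_{s<i}(u-v_s)$ through the polynomials $\prod_{s<i}(u-v'_s)$ is totally nonnegative. Indeed, pass from the nodes $(v_0,\dots,v_{r-1},v'_0,v'_1,\dots)$ to $(v_0,\dots,v_r,v'_0,v'_1,\dots)$. For $i>r$ this adds $v'_{i-r-1}-v_r\ge0$ times the $(i-1)$-th polynomial to the $i$-th, and it changes nothing else. So each finite section is a product of nonnegative bidiagonal matrices.

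The matrix $w_\theta$ is the direct sum of its blocks $i,i'\ge0$ and $i,i'<0$. The first block is of the kind just described. For the second, $w_\theta(-1-m,-1-m')$ is the coefficient of $\prod_{s<m}(u-\theta(s+\frac12))$ in the expansion of $\prod_{s<m'}(u+s+\frac12)$. Up to transposition and reversal of order, it is again of this kind. Hence $W_\theta\ge0$.

For (4.2), take $d$ larger than the number of rows of $\nu$ and of $\kappa$. Replace one row of the determinant at a time by the left side of (4.1), and sum. This equals the sum obtained by replacing one column at a time by the right side of (4.1). Since $\sum_{\alpha\le d}(z-\alpha+\frac12)=q-(z-d)^2/2$, the row sum is
$$\sum_xW_\theta(\nu+x,\kappa)-\theta\big(|\nu|+q-\tfrac12(z-d)^2\big)W_\theta(\nu,\kappa).$$
In the column sum, lowering the index of the last column multiplies the determinant by $w_\theta(z-d,z-d-1)$. So the column sum is
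$$\sum_yW_\theta(\nu,\kappa-y)+\big(\tfrac12(1+\theta)(z-d)^2+|\kappa|+q-\tfrac12(z-d)^2\big)W_\theta(\nu,\kappa).$$
Comparison gives (4.2).

Finally, $w_1(i,i')=(i^{\downarrow(i-i')})^2/(i-i')!$ for $i'\le i$, because this triangular matrix satisfies (4.1) and has the correct row $i=0$. For non-integer $z$ the entries factor as $\Gamma(i+1)^2\Gamma(i'+1)^{-2}/(i-i')!$, and (4.3) follows from Aitken's determinant for $f^{\nu/\kappa}$. Both sides are polynomials in $z$, so (4.3) holds for integers too. ∎

*Proof of Theorem 4.1.* We use the formula for shifted Schur functions [OO98, Theorem 8.1]. For large $d$,
$$s^*_\kappa(\lambda):=\frac{\det[(\lambda_\gamma+d-\gamma)^{\downarrow(\kappa_\alpha+d-\alpha)}]}{\det[(\lambda_\gamma+d-\gamma)^{\downarrow(d-\alpha)}]}=n^{\downarrow|\kappa|}\,\frac{f^{\lambda/\kappa}}{f^\lambda}.$$
Define
$$\varphi_\theta(\nu)=\sum_\kappa W_\theta(\nu,\kappa)\,s^*_\kappa(\lambda)\ge0 .$$

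(i) We have $\sum_xs^*_{\kappa+x}(\lambda)=(n-|\kappa|)s^*_\kappa(\lambda)$. So (4.2) gives
$$\sum_x\varphi_\theta(\nu+x)=(n+q+\theta(|\nu|+q))\varphi_\theta(\nu).$$
Together with $\varphi_\theta(\emptyset)=1$, this proves (i).

(ii) Put $R(u)=\prod_j(u+\tilde b_j)/\prod_i(u-\tilde a_i)$ and $X_\gamma=\lambda_\gamma-\gamma+z+\frac12$. By the definition of $\tilde a$ and $\tilde b$, for large $d$,
$$R\,\Pi_{z-d}=\prod_{\gamma\le d}(u-X_\gamma)^{-1}.$$
In particular $u^zR(u)=\sum_{r\ge0}\mathsf h_ru^{-r}$, where $\mathsf h_r$ is the complete supersymmetric function of $(\tilde a;\tilde b)$.

Let $m(i,\beta)=[u^{-1}]\,\Pi_iR\,u^{\beta-1}$. This is $0$ for $i<z-\beta$ and $1$ for $i=z-\beta$. For $i\ge z-d$, summing residues gives
$$m(i,\beta)=\sum_{\gamma\le d}\frac{(\lambda_\gamma+d-\gamma)^{\downarrow(i-z+d)}\,X_\gamma^{\beta-1}}{\prod_{\gamma'\ne\gamma}(X_\gamma-X_{\gamma'})}.$$
So $\det[m(\kappa_\alpha-\alpha+z,\beta)]$ is proportional to $s_\kappa^*(\lambda)$ as a function of $\kappa$. The two are equal, since both are $1$ at $\kappa=\emptyset$. As $\Pi^0_i=u^i$, the Cauchy–Binet and Jacobi–Trudi formulas yield
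$$\varphi_0(\nu)=\det[\mathsf h_{\nu_\alpha-\alpha+\beta}]=s_\nu(\tilde a;\tilde b)=(n+q)^{|\nu|}s_\nu(\omega(\lambda,z)).$$

(iii) Give $(\kappa,\nu)$ the law $f^\nu W_\theta(\nu,\kappa)s_\kappa^*(\lambda)/Z_j$. By (4.2) and induction on $j$, we have $\sum_{\nu\in\mathbb Y_j}f^\nu W_\theta(\nu,\kappa)=A(j,|\kappa|)f^\kappa$, where $A(0,\cdot)=\delta_0$ and
$$A(j+1,i)=A(j,i-1)+(i+q+\theta(j+q))A(j,i).$$
So $|\kappa|=i$ has probability $A(j,i)n^{\downarrow i}/Z_j$, and given this event $\kappa$ has law $M_i^\lambda$.

The recursion shows that these probabilities are the law at time $j$ of a chain which starts at $0$ and at each step either stays or rises by one. At time $j'$ and in state $i\le j'$, it stays with probability
$$\frac{i+q+\theta(j'+q)}{n+q+\theta(j'+q)}\le\frac{(1+\theta)(j'+q)}n .$$
The number of stays is $N$, which gives the domination.

If $\theta=1$, then by (4.3) the conditional law of $\nu$ is proportional to $f^\nu f^{\nu/\kappa}\prod_{\square\in\nu/\kappa}(\operatorname{ct}\square+z)^2$. This is the law after $N$ steps of $U_z$.

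(iv) For $0\le s<i$, repeated division gives
$$\frac{\Pi_i^\theta}{u+\theta(s+\frac12)}=\sum_{l\ge1}\theta^{l-1}(i-1-s)^{\downarrow(l-1)}\Pi^\theta_{i-l}.$$
Multiply by $s+\frac12$ and sum over $s$, using $\sum_{s<i}(s+\frac12)\binom{i-1-s}{l-1}=\binom i{l+1}+\frac12\binom il$. The result is
$$\partial_\theta\Pi_i^\theta=\sum_{l\ge1}\frac{\theta^{l-1}}{l(l+1)}\Big(i-\frac{l-1}2\Big)i^{\downarrow l}\;\Pi_{i-l}^\theta .$$
By the defining recursion, the coefficient of $u^{i-m}$ in $\Pi_i^\theta$ is a polynomial in $i$ on all of $\mathbb Z$. So the identity also holds for $i<0$.

Now differentiate $W_\theta(\nu,\kappa)$ row by row. Lowering a row index $i$ by $l$ either gives zero or, up to sign, removes a rim hook from $\nu$. On that hook $\operatorname{ct}+z$ takes the values $i,i-1,\dots,i-l+1$. This proves (iv). ∎

## 5. Completion of the proof of the upper bound and the connection with Thoma's theorem

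We compare $M_k^\lambda$ with $P_k^1$ by adding boxes one at a time. Then we compare $P^1_k$ with $P_k^0$ by differentiating in $\theta$.

*Proof of Theorem 0.2(i).* Put $\delta=k^{3/2}/n$. Since the norm is at most $2$, we may assume that $\delta\le10^{-3}$. Let $J=200k$, and choose $z$ as in Proposition 3.3. Let $h$ be a real function on $\mathbb Y_k$ with $|h|\le1$, extended harmonically. We have to show that $|\langle M_k^\lambda-P_k^0,h\rangle|\le C\delta$.

Apply Theorem 4.1(iii) at level $J$. As $q\le J$, the variable $N$ is dominated by $\operatorname{Bin}(J,4J/n)$. Hence, for every $\theta$,
$$\mathbb EN\le C\delta\sqrt k,\qquad\mathbb EN^2\le C\delta k.\tag{5.1}$$
Given $N$, we may realize $\kappa$ by $N$ restriction steps from a diagram $\hat\kappa$ with law $M_J^\lambda$. So Proposition 3.3 applies to every diagram between $\kappa$ and $\nu$, both conditionally on $N$ and unconditionally.

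*Step 1: from $M_k^\lambda$ to $P^1_k$.* Let $\theta=1$, and condition on a value $N\le100k$. Then $\mathbb Eh(\kappa)=\langle M_k^\lambda,h\rangle$. All diagrams on the $U_z$-path from $\kappa$ to $\nu$ have size between $100k$ and $200k$. By Remark 1.2, Theorem 3.1 and Proposition 3.3, each step changes the expectation of $h$ by at most $C(\sqrt k+N)/k$. So (5.1) gives
$$|\langle P_k^1-M_k^\lambda,h\rangle|\le\frac Ck\,\mathbb E\big[N(\sqrt k+N)\big]+2\,\mathbb P(N>100k)\le C\delta .$$

*Step 2: from $P_k^1$ to $P_k^0$.* Fix $\theta$ and write $P_j=P_j^\theta$. By Proposition 3.3 and (5.1), $\langle P_J,d_z^4\rangle\le Ck$. Coherence, Theorems 2.1 and 3.1, and Lemma 1.1 therefore give
$$\sum_{j=k}^{3k}\langle P_j,I_z\rangle\le Ck^2,\qquad|\langle P_j,T_z\rangle|\le C\sqrt k\quad(k\le j\le3k).\tag{5.2}$$
The number $\bar h=\langle P_j,h\rangle$ is independent of $j\ge k$. For $2k<j\le3k$, Theorem 4.1(iv) gives $\partial_\theta\bar h=\sum_{l=1}^j\Delta_{j,l}$ with
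$$\Delta_{j,l}=\frac{\theta^{l-1}}{l(l+1)}\frac{Z_{j-l}}{Z_j}\sum_{\mu}P_{j-l}(\mu)\sum_{\xi}\pm\operatorname{wt}(\xi)\frac{f^{\mu+\xi}}{f^\mu}\big(h(\mu+\xi)-\bar h\big).$$
Here $\xi$ runs over the rim hooks of size $l$ addable to $\mu$. Note that $Z_{j-l}/Z_j\le n^{-l}$.

For $l=1$ the inner sum is $j\big[T_z(\mu)+(j-1+z^2)(h(\mu)-\bar h)\big]$. The second part has mean zero under $P_{j-1}$. So $|\Delta_{j,1}|\le C\delta$ by (5.2).

Let $l\ge2$. Add the boxes of $\xi$ in any admissible order, with contents $x_1,\dots,x_l$. Let $\pi_1,\dots,\pi_l$ be the corresponding values of the successive transition measures. Then $f^{\mu+\xi}/f^\mu\le(3k)^l\pi_1\cdots\pi_l$. We use three estimates:

- We have $|x_m+z|\pi_m\le(3k+z^2)^{1/2}\le(403k)^{1/2}$, by the second moment of the transition measure.
- For $u=x_1+2\mathrm i$ we have $\pi_2\le\frac12|u-x_2|^2|G_{\mu+x_1}(u)|\le l^2|G_\mu(u)|$, by (1.1).
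- If $\operatorname{wt}(\xi)\ne0$, then $|x_1+z|\ge1$, and so $|x_m+z|\le l|x_1+z|$ for all $m$.

An addable rim hook is determined by its interval of contents, so at most $l$ hooks share the same $x_1$. Consequently,
$$\begin{aligned}\sum_\xi|\operatorname{wt}(\xi)|\,\pi_1\cdots\pi_l&\le l^5(403k)^{(l-2)/2}\sum_xp_\mu(x)|x+z|^3|G_\mu(x+2\mathrm i)|\\&\le l^5(403k)^{(l-1)/2}I_z(\mu)^{1/2}.\end{aligned}$$
Since $3\sqrt{403}<61$, we obtain
$$|\Delta_{j,l}|\le l^5(61\delta)^l\big(\langle P_{j-l},I_z\rangle/k\big)^{1/2}.$$

Now average over $2k<j\le3k$. For $l\le k$, the average of the last factor is bounded by (5.2). For $l>k$, the trivial bound $I_z\le Ck^3$ shows that this factor is at most $Cl$. Altogether,
$$|\partial_\theta\bar h|\le C\delta+C\sum_{l\ge2}l^6(61\delta)^l\le C\delta .$$
Integration over $\theta\in[0,1]$, Step 1 and Theorem 4.1(ii) complete the proof. ∎

**Corollary 5.1.** *Every character of $\mathbb S_\infty$ lies in the closed convex hull of $\{\chi_\omega:\omega\in\Omega\}$, and Theorem 0.1 holds.*

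*Proof.* The functions $\chi_{\omega(\lambda,z)}$ are characters by Theorem 4.1. Decompose the restriction of a given character to $\mathbb S_n$, apply Theorem 0.2(i) with $k=\lfloor\sqrt n\rfloor$, and let $n\to\infty$. This shows that the closed convex hull of the $\chi_{\omega(\lambda,z)}$, under pointwise convergence, is the set of all characters. By Milman's theorem the extremal characters lie in the closure of the set of $\chi_{\omega(\lambda,z)}$. That closure is contained in the compact set $\{\chi_\omega\}$. ∎

## 6. Square diagrams and optimality of the rate

Every character of $\mathbb S_\infty$ is nonnegative on $3$-cycles, whereas the character of a square diagram is negative there. We convert this fact into a bounded test.

Identify a central element $Y$ of $\mathbb C\mathbb S_k$ with the function $\mu\mapsto\chi^\mu(Y)$. Let $\operatorname{tr}$ be the regular character, whose measure on $\mathbb Y_k$ is the Plancherel measure, and let $\|\cdot\|_2$ be the associated $L^2$-norm. The density of $M_k^\chi$ with respect to the Plancherel measure is $\varrho_\chi=\sum_\sigma\chi(\sigma)\sigma$.

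Let $K_2$, $K_3$ and $K_{2,2}$ be the class sums of the indicated cycle types. We use the standard identities
$$K_2=\sum_\square\operatorname{ct}\square,\qquad K_3=\sum_\square(\operatorname{ct}\square)^2-\binom k2,\qquad K_2^2=\binom k2+3K_3+2K_{2,2}.\tag{6.1}$$
For $k\ge4$ and a large absolute constant $L$, put
$$Y=k^{-3/2}K_3+k^{-2}K_{2,2},\qquad h=\max(-L,\min(Y,L^2)).$$
If a product of four permutations is the identity, each moved point is moved by at least two of them. Counting such products gives $\operatorname{tr}(Y^4)\le C$. Since $|Y-h|\le Y^2/L$ and $\operatorname{tr}(Y)=0$, we get
$$\|Y-h\|_2\le C/L,\qquad\chi(h)-\operatorname{tr}(h)=\chi(Y)-\operatorname{tr}\big((\varrho_\chi-1)(Y-h)\big).\tag{6.2}$$

**Lemma 6.1.** *If $L$ is large enough, then $\chi_\omega(h)\ge\operatorname{tr}(h)$ for all $k\ge4$ and $\omega\in\Omega$.*

*Proof.* Put $\tau=k^{3/2}c_3+k^2c_2^2$ and $m=\chi_\omega(Y)$. Then $m\ge\tau/100$. Also $|c_r|\le c_3^{r/3}$ for $r\ge3$.

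Suppose first that $\tau\le\frac12$. The numbers $y_r=k^rc_r^2/r$ satisfy $y_2\le\tau/2$ and $y_r\le\tau^{2r/3}$ for $r\ge3$. At most $\prod_r(k^r/r)^{m_r}/m_r!$ permutations have $m_r$ cycles of length $r$ for each $r\ge2$. Therefore
$$\sum_{\sigma\ne e\text{ even}}\chi_\omega(\sigma)^2\le\exp\Big(\sum_{r\ge2}y_r\Big)-1-y_2\le C\tau^2 .$$
The element $Y-h$ is supported on even permutations. So (6.2) gives $\chi_\omega(h)-\operatorname{tr}(h)\ge\tau/100-C\tau/L\ge0$.

Now let $\tau>\frac12$, and put $t=(2\tau)^{1/3}$. Then $|c_r|\le(t/\sqrt k)^r$ for all $r\ge2$. Hence $|\chi_\omega(\sigma)|\le(t/\sqrt k)^i$ whenever $\sigma$ moves at least $i$ points.

Consider pairs of permutations whose supports both have size $s\in\{3,4\}$ and have a union of size $v$. Their product moves at least $2(v-s)$ points. So these pairs contribute at most $Ck^st^{2(v-s)}$ to $\chi_\omega(K_3^2)$ or $\chi_\omega(K_{2,2}^2)$. This is at most $Ck^s\tau^2$ unless $s=4$ and $v=8$. In that case the contribution is at most $k^8c_2^4\le k^4\tau^2$. Thus $\chi_\omega(Y^2)\le C_1m^2$ with an absolute constant $C_1$.

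If $m\le L^{3/2}$, then $\chi_\omega(h)\ge m-C_1m^2/L^2\ge m/2$. If $m>L^{3/2}$, then $Y\ge m/2$ has probability at least $1/(4C_1)$ by the Paley–Zygmund inequality, and $\chi_\omega(h)\ge L^{3/2}/(8C_1)-L$. For large $L$, both cases give $\chi_\omega(h)\ge1/400$, while $\operatorname{tr}(h)\le C/L$. ∎

**Lemma 6.2.** *Let $\lambda$ be a square with $n\ge4$ boxes. Then $\chi^\lambda$ equals $-1/(n-2)$ on $3$-cycles. If $k\ge4$ and $\delta=k^{3/2}/n\le1/40$, then $\chi^\lambda(h)\le\operatorname{tr}(h)-\delta/20$ for $L$ large enough.*

*Proof.* The contents of $\lambda$ have sum $0$, and their squares have sum $n(n-1)/6$. By (6.1) in $\mathbb S_n$, the values of $\chi^\lambda$ on the cycle types $(3)$ and $(2,2)$ are $-1/(n-2)$ and $2/((n-2)(n-3))$. Hence $\chi^\lambda(Y)\le-\delta/8+\delta^2\le-\delta/10$. By (6.2), it remains to show that $\|\varrho_{\chi^\lambda}-1\|_2\le C\delta$.

The hook formula gives the density at level $j$ as (see [Sta03])
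$$\varrho_j(\mu)=\frac1{n^{\downarrow j}}\prod_{\square\in\mu}\big(n-(\operatorname{ct}\square)^2\big).$$
The Plancherel measures are the marginals of the growth process with transition probabilities $p_\mu$. In step $j+1$ the density is multiplied by $(n-x^2)/(n-j)$, which has conditional mean $1$.

Put $\Xi=\sum_{\square\in\mu}(\operatorname{ct}\square)^2$. By (1.1), the fourth moment of $p_\mu$ is $3\Xi+j(j+1)/2$. So for $j\le n/2$ the multiplier has conditional variance at most $12\,\Xi/n^2$. If $\Xi\ge j^2$, then $0\le\varrho_j\le e^{(j^2-\Xi)/n}\le1$. Since $\mathbb E\,\Xi=\binom j2$ and $\mathbb E\varrho_j^2\ge1$, it follows that $\mathbb E[\varrho_j^2\,\Xi]\le\frac32j^2\,\mathbb E\varrho_j^2$. Therefore
$$\mathbb E\varrho_{j+1}^2\le(1+18j^2/n^2)\,\mathbb E\varrho_j^2,$$
and $\mathbb E\varrho_k^2\le e^{6\delta^2}$. ∎

*Proof of Theorem 0.2(ii).* Take a square $\lambda'$ with $n'$ boxes, where $n\le n'\le4n$, and put $k'=\min(k,\lfloor(n/40)^{2/3}\rfloor)$. Let $\psi$ be a character of $\mathbb S_\infty$.

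If $k'\ge4$, then Corollary 5.1 and the two lemmas at level $k'$ give
$$\|\chi^{\lambda'}-\psi\|_k\ge\frac{k'^{3/2}}{20L^2n'} .$$
Otherwise $k=3$ or $n<320$, and evaluation on a $3$-cycle gives $\|\chi^{\lambda'}-\psi\|_k\ge1/(n'-2)$. In both cases the distance is at least $c\min(1,k^{3/2}/n)$.

The distance to a convex set is a convex function. So some irreducible constituent of $\chi^{\lambda'}|_{\mathbb S_n}$ is at least as far from the characters of $\mathbb S_\infty$. ∎

## 7. Parameters which do not depend on $k$

For a long rectangle with $d$ rows, accuracy on $\mathbb S_2$ forces the Thoma parameters to put some mass outside the first $d$ rows. This mass is detected on $\mathbb S_k$ when $k$ is about $2d^2$.

*Proof of Theorem 0.3.* Apply Theorem 4.1(iii) with $z=\theta=0$ and $j=k$. It gives $M_k^{\omega(\lambda,0)}\ge\mathbb P(N=0)M_k^\lambda$ and $\mathbb P(N>0)\le\binom k2/n$. This proves the first assertion.

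For the converse, fix a large $k$ and put $d=\lfloor\sqrt{k/2}\rfloor$, so that $d\ge2B_2+2$. Let $\lambda$ have $d$ rows of length $n/d$, and let $n\to\infty$ through multiples of $d$. Write $\omega_\lambda=(a;b)$ and $\varepsilon=1-a_1-\dots-a_d$.

By the first assertion and the hypothesis, $\chi_{\omega_\lambda}$ converges pointwise to the Thoma character with $a_1=\dots=a_d=1/d$. The map $\omega\mapsto\chi_\omega$ is continuous and injective on the compact set $\Omega$. So $a_i\to1/d$ for $i\le d$, and $\varepsilon\to0$.

On a transposition, $\chi^\lambda$ equals $(n/d-d)/(n-1)\le1/d-(d-1)/n$. On the other hand, for large $n$,
$$c_2(\omega_\lambda)\ge\frac{(1-\varepsilon)^2}d-\varepsilon^2\ge\frac{1-3\varepsilon}d .$$
The hypothesis for $\mathbb S_2$ thus forces $\varepsilon\ge d^2/(6n)$.

Put $a'=(a_1,\dots,a_d)$. The branching rule for Schur functions gives $s_\nu(\omega_\lambda)\ge\varepsilon\sum_ys_{\nu-y}(a')$, and
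$$\sum_{\nu\in\mathbb Y_k}f^\nu\sum_ys_{\nu-y}(a')=k(1-\varepsilon)^{k-1}.$$
If $\nu$ has at most $d$ rows, Pieri's rule for the dual of the defining representation of $GL_d$ gives $\sum_ys_{\nu-y}(a')\le s_\nu(a')\sum_{i\le d}1/a_i$. So such $\nu$ contribute at most $d^2+o(1)$ to the displayed sum.

It follows that $M_k^{\omega_\lambda}$ gives mass at least $\varepsilon(k-d^2-o(1))$ to the diagrams with more than $d$ rows. The measure $M_k^\lambda$ gives them no mass. Hence $B_k\ge d^2(k-d^2)/6\ge d^4/6$, and this exceeds $k^2/25$ for large $k$. ∎
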